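\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Strategyproof Fair Allocation Without Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the division of $m$ resources among selfish agents with perfectly complementary utilities. Gutman and Nisan showed that market equilibria are fair in this model, and asked about incentives. Strategyproof mechanisms that stay within a constant factor of the market were known only for homogeneous utilities, which cannot describe even a queue of dissimilar tasks. We remove this restriction. For all perfectly complementary utilities and all entitlements, we give a deterministic polynomial-time mechanism that is strategyproof and envy-free, and whose outcome is a $30$-approximate market equilibrium. Every norm-based rule, including Dominant Resource Fairness, loses a factor $\Omega(\sqrt m)$. Our mechanism is an ordinal analogue of the Clarke pivot rule, in which the harm that an agent causes is measured by a majority vote. For arbitrary convex preferences, the same tool gives approximate equilibria that bound the gain from lying by a constant factor, and an exactly strategyproof mechanism when the system promises service levels rather than bundles.
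\end{abstract}

\section{Introduction}

The operator of a computer system must divide processors, memory and bandwidth among users who describe their own needs and pay nothing. Economics has a standard answer: give each user a budget equal to her entitlement, and compute a market equilibrium. However, a user can move the prices by lying. This paper asks how much of the market outcome survives if we insist that lying never helps.

We start from the model of Gutman and Nisan \cite{GN}. Utilities in this model are \emph{perfectly complementary}: each level of satisfaction requires one specific bundle, and nothing substitutes for a missing resource. Gutman and Nisan studied two notions of fairness. The first equalizes a norm of the agents' bundles, and includes the Dominant Resource Fairness (DRF) of Ghodsi et al.\ \cite{DRF}. The second is the Bottleneck Based Fairness (BBF) of Dolev et al.\ \cite{NJC}, which they derived from market equilibria. They left the incentive properties of the second notion open.

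Work on incentives has followed two lines. One keeps the axioms of DRF. Li and Xue \cite{LX} showed that egalitarian rules are efficient, envy-free and group strategyproof for generalized Leontief preferences. Parkes et al.\ \cite{PPS}, and most recently Lou and Luo \cite{LL}, studied the welfare that these axioms permit for Leontief utilities. The other line aims at the market itself. The Partial Allocation mechanism of Cole, Gkatzelis and Goel \cite{CGG} is strategyproof and gives every agent more than $0.367$ of her equilibrium utility, provided that utilities are \emph{homogeneous}.

The only perfectly complementary utilities that are homogeneous of degree one are the Leontief ones. Homogeneity thus excludes a job whose bandwidth grows quadratically with its processors, a job with a minimum size, and a queue of indivisible tasks with different needs. It is also essential to Partial Allocation, which maximizes Nash welfare and collects payments by discarding a fraction of each bundle. Without homogeneity the maximizer of Nash welfare need not be an equilibrium, and discarding a small fraction of a bundle may destroy its entire value. To our knowledge, no strategyproof mechanism was known to approximate the market within a constant factor in this case.

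Our main result, Theorem \ref{thm:main}, is such a mechanism for the \emph{whole} class of perfectly complementary utilities. It is deterministic, envy-free and runs in polynomial time. On every input there are market prices at which each agent does at least as well as she could with $1/30$ of her budget. No assumption is made on the number of agents or goods, on the entitlements, or on continuity. The guarantee is stated in resources, and no cardinal utility or lottery enters the outcome. We also show that no norm-based rule achieves a constant, and that one cannot ask in addition for BBF or for Pareto efficiency.

The idea is to replace welfare by voting. In the Clarke pivot rule \cite{Clarke}, an agent is charged the welfare that she costs the others. We instead let her take a bundle if, after several copies of it are set aside, the rest can be divided among the others so that no division of the \emph{entire} supply wins their vote by more than her own weight. This test does not involve her report, which gives strategyproofness. The main step is to show that the tests of all agents agree, up to a constant, with a single price vector.

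The technique also applies when resources can substitute for one another. For all convex preferences we obtain a $(2+\varepsilon)$-approximate equilibrium in which lying is worth at most a factor $4+2\varepsilon$ in resources (Theorem \ref{thm:ratio}). We obtain exact strategyproofness when the system promises a level of service and is free to choose how to provide it (Theorem \ref{thm:promise}).

We borrow several ideas. The ``popular plans'' in our analysis are maximal lotteries \cite{Fishburn}, which were brought to allocation problems by Kavitha et al.\ \cite{KMN}. Jiang et al.\ \cite{JMW} used quantiles of a minimax lottery to obtain deterministic outcomes. A popular plan turns out to resemble a market with uniformly distributed budgets, and Hildenbrand \cite{Hil} showed that such markets obey the law of demand. Nguyen et al.\ \cite{NTV} used random budgets for combinatorial assignment. Closest to our analysis is a recent paper of Nguyen \cite{Ng}, who proves a quantitative law of demand for uniform budgets and uses it to study how competition limits the manipulation of prices. Our contribution is the voting test, which yields exact strategyproofness in markets of every size.

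Section 2 describes the model. Section 3 defines our fairness guarantee and compares it with the earlier notions. Section 4 develops popular plans, Section 5 presents the mechanism, and Section 6 deals with substitutes.

\section{The Model}

\subsection{Some Notation}

Inequalities between vectors are coordinatewise, $x\wedge y$ is the coordinatewise minimum, and $\one$ is the all-ones vector. For $p\in\R^m_+$ we write $|p|=\sum_j p_j$. The letters $i,k$ denote agents and $j$ denotes a good.

\subsection{Basic Setup}

There are $m$ divisible goods, one unit of each, and $n$ agents. Agent $i$ has a public entitlement $e_i>0$, where $\sum_i e_i=1$, and a private non-decreasing utility $u_i:\R^m_+\to\R$. We write $e(S)=\sum_{i\in S}e_i$. An \emph{allocation} consists of bundles $x^1,\dots,x^n\in\R^m_+$ with $\sum_i x^i\le\one$. A \emph{mechanism} maps reported utilities to an allocation.

\begin{definition}
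A mechanism is \emph{strategyproof} if, whatever the others report, no agent obtains a strictly better bundle by misreporting. It is \emph{envy-free} if its allocation always satisfies $u_i(x^i)\ge u_i\big(\tfrac{e_i}{e_k}x^k\big)$ for all $i,k$.
\end{definition}

\subsection{Perfect Complementarity}

\begin{definition}[\cite{GN}]
A utility $u$ is \emph{perfectly complementary} if $u(x\wedge y)=\min(u(x),u(y))$ for all $x,y$.
\end{definition}

One example is the Leontief utility $u(x)=\min_{j:r_j>0}x_j/r_j$ with demand vector $r$. Another is a \emph{task queue}: given any list of tasks with demands $d^1,\dots,d^T\in\R^m_+$, let $u(x)$ be the largest $t$ with $d^1+\dots+d^t\le x$. As this example shows, we do not require continuity. A bundle is \emph{parsimonious} for $u$ if no part of it can be removed without lowering $u$.

\section{Fairness Notions}

\subsection{Approximate Market Equilibrium}

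\begin{definition}\label{def:approx}
An allocation is an \emph{$\alpha$-approximate equilibrium} if there are prices $p\in\R^m_+$ with $|p|\le1$ such that, for every agent $i$, we have $p\cdot x^i\le e_i$ and
\[
u_i(x^i)\ge u_i(y)\qquad\text{for every } y\le\one \text{ with } p\cdot y\le e_i/\alpha .
\]
\end{definition}

A Fisher market equilibrium with budgets $e_i$ satisfies this with $\alpha=1$. For homogeneous utilities, Partial Allocation satisfies it with $\alpha=2.72$. The definition also protects groups. Say that an allocation is in the \emph{$\alpha$-core} if no nonempty set $S$ of agents can make all of its members strictly better off by dividing the bundle $(e(S)/\alpha)\one$.

\begin{proposition}\label{prop:core}
An $\alpha$-approximate equilibrium is in the $\alpha$-core. In particular, $u_i(x^i)\ge u_i((e_i/\alpha)\one)$ for all $i$.
\end{proposition}

\begin{proof}
A strictly better bundle for $i$ costs more than $e_i/\alpha$, while $(e(S)/\alpha)\one$ costs at most $e(S)/\alpha$.
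\end{proof}

\subsection{Dominant / Generalized Resource Fairness}

The norm-fair allocations of \cite{GN} are the parsimonious allocations that are lexicographically max-min in the quantities $\|x^i\|/e_i$. DRF is the case of the $L_\infty$ norm. No choice of norm comes close to the market.

\begin{proposition}
Let $m=d^2$. For every norm there are Leontief agents with equal entitlements whose norm-fair allocation is not an $\alpha$-approximate equilibrium for any $\alpha<(d+1)/2$.
\end{proposition}

\begin{proof}
Arrange the goods in a $d\times d$ square. Among the indicator vectors of the rows and columns, let $c$ have the smallest norm. Transposing if needed, $c$ is a column. Take $d$ agents with demand vector $c$, and one agent for each of the rows $r^1,\dots,r^d$.

It is feasible to give every agent a parsimonious bundle of norm $\|c\|/(d+1)$. Hence in the norm-fair allocation each column agent gets at least $c/(d+1)$, and each row agent has utility at most $1/(d+1)$. For $1/(d+1)<s\le1$, the agent of row $a$ strictly prefers $s\,r^a$, so we need $s\,p\cdot r^a>1/(2d\alpha)$. Summing over the rows gives $s>1/(2\alpha)$. Now let $s$ tend to $1/(d+1)$.
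\end{proof}

For DRF, the same argument with $m$ agents who need all goods equally and $m$ agents who each need a different single good gives $\alpha\ge(m+1)/2$.

\subsection{No Justified Complaints and Efficiency}

For agents who are not satiated, BBF asks for a parsimonious allocation in which each agent holds at least $e_i$ of some exhausted good. Ghodsi et al.\ \cite{DRF} observed that the market can be manipulated. The same is true of BBF, however much we lower the required share.

\begin{proposition}\label{prop:bbf}
Let $0<\gamma\le1$. No strategyproof mechanism for two Leontief agents and two goods always outputs a parsimonious allocation in which each agent holds at least $\gamma$ of an exhausted good.
\end{proposition}

\begin{proof}
Let the demand vectors be $(1,a)$ and $(b,1)$, with $0<a,b<\gamma$. Agent 1 holds less than $\gamma$ of good 2, so good 1 is exhausted. By symmetry, so is good 2. Thus $u_1+bu_2=au_1+u_2=1$, and $u_1=(1-b)/(1-ab)$. By reporting a slightly larger $a$, agent 1 gets more of both goods.
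\end{proof}

Parkes et al.\ \cite{PPS} showed that with indivisible tasks, strategyproofness and Pareto efficiency are incompatible with guaranteeing each agent her equal share. On our domain they are incompatible with any positive share.

\begin{proposition}\label{prop:po}
Let $0<\gamma\le1/2$. No strategyproof and Pareto efficient mechanism for two perfectly complementary agents and two goods guarantees each agent the utility of $\gamma\one$.
\end{proposition}

\begin{proof}
Call the goods $A$ and $B$. Let ``$s$ of $A$, then $B$'' be the perfectly complementary utility that equals $x_A$ if $x_A<s$, and $s+x_B$ otherwise. Suppose that agent 1 wants only $A$.

If agent 2 reports ``$\gamma$ of $A$, then $B$'', she gets at least $\gamma$ of $A$ by the guarantee, and all of $B$ by efficiency. Now let her true utility be ``$1-\gamma/2$ of $B$, then $A$''. By strategyproofness she still gets at least $\gamma$ of $A$, so agent 1 gets at most $1-\gamma$ of it.

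Let agent 1 report ``$\gamma$ of $B$, then $A$'' instead. She gets at least $\gamma$ of $B$. Agent 2 then has less than $1-\gamma/2$ of $B$, and has no use for $A$. By efficiency agent 1 gets all of $A$, so her lie is profitable.
\end{proof}

By Proposition \ref{prop:core}, a strategyproof mechanism that achieves any finite $\alpha$ on this domain must therefore sometimes leave useful resources unallocated.

\section{Popular Plans}

This section constructs the prices. It does not use perfect complementarity.

\subsection{Ballots and Delegates}

Fix $0<\eta<1$. Let $G=\{(1+\eta)^t-1: t=0,\dots,T\}$, where $T$ is the least integer for which the largest value $\bar g$ is at least $1/\min_i e_i$. The \emph{grid} is $\Gamma=G^m$, and its \emph{corner} is $\bar g\one$. For agent $i$, a grid point $z$ stands for the bundle $e_iz$.

The successor of $g$ in $G$ is $(1+\eta)g+\eta$. Hence for $y\in[0,\bar g]^m$, the least grid point $\lceil y\rceil$ above $y$ satisfies
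\begin{equation}\label{eq:round}
p\cdot\lceil y\rceil\le(1+\eta)\,p\cdot y+\eta\qquad\text{for all } p\in\R^m_+ \text{ with } |p|\le1 .
\end{equation}

\begin{definition}
A \emph{ballot} is a set $B\subseteq\Gamma$ containing $0$, together with a strict total order $\succ$ on it, such that for every $z\in B$ other than the corner there is $z'\in B$ with $z'\succ z$ and $z'\le2z+\eta\one$.
\end{definition}

The top of a ballot is necessarily the corner. Suppose that every agent $i$ has a ballot $(B_i,\succ_i)$. Fix a set $K$ of $h$ numbers, each at least 2. Every agent has one \emph{delegate} for each $\kappa\in K$. This delegate has voting weight $e_i/h$, and it consumes $\kappa$ copies of whatever it is given.

A \emph{plan} $\nu$ gives each delegate a probability distribution $\nu_{i\kappa}$ on $B_i$. The \emph{load} of agent $i$ is
\[
L_i(\nu)=e_i\sum_{\kappa\in K}\kappa\;\mathbb E_{z\sim\nu_{i\kappa}}[z],
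\]
and the plan is \emph{feasible} if $\sum_iL_i(\nu)\le\one$. Her \emph{vote} for $\mu$ over $\nu$ is
\[
V_i(\mu,\nu)=\frac{e_i}{h}\sum_{\kappa\in K}\Big(\Pr[z\succ_iz']-\Pr[z'\succ_iz]\Big),
\]
where $z\sim\mu_{i\kappa}$ and $z'\sim\nu_{i\kappa}$ are independent. The vote is linear in each argument and antisymmetric, and $|V_i|\le e_i$.

\begin{definition}
A feasible plan $\nu^*$ is \emph{popular} if $\sum_iV_i(\mu,\nu^*)\le0$ for every feasible plan $\mu$.
\end{definition}

The feasible plans form a nonempty polytope, on which $\sum_iV_i$ defines a symmetric zero-sum game. Its value is $0$, so by the minimax theorem a popular plan exists. From now on, $\nu^*$ is a popular plan and $L_i^*=L_i(\nu^*)$.

\subsection{Prices}

\begin{lemma}\label{lem:prices}
There is $p\in\R^m_+$ with the following properties.
\begin{enumerate}
\item[(a)] $V_i(\mu,\nu^*)\le p\cdot L_i(\mu)-p\cdot L_i^*$ for every $i$ and every plan $\mu$, feasible or not.
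\item[(b)] $p\cdot L_i^*\le e_i$ for every $i$, and $|p|=\sum_ip\cdot L_i^*\le1$.
\item[(c)] For every delegate $(i,\kappa)$ and every $z\in B_i$,
\[
\nu^*_{i\kappa}\{z':z'\succeq_iz\}\ge1-\frac{h\kappa}{2}\,(p\cdot z+\eta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The plan $\nu^*$ maximizes the linear function $\sum_iV_i(\cdot,\nu^*)$ over feasible plans. By linear programming duality, there is $p\ge0$ such that $|p|=\sum_ip\cdot L_i^*$ and such that $\nu^*$ maximizes $\sum_i\big(V_i(\mu,\nu^*)-p\cdot L_i(\mu)\big)$ over all plans $\mu$. This expression is a sum of separate terms, one for each delegate, so $\nu^*$ maximizes each term. Since $V_i(\nu^*,\nu^*)=0$, we get (a).

Fix a delegate $(i,\kappa)$, and write $\rho=\nu^*_{i\kappa}$ and $c=h\kappa$. Let
\[
\varphi(z)=\rho\{z':z'\prec_iz\}-\rho\{z':z'\succ_iz\},\qquad w=c\;\mathbb E_{z\sim\rho}[p\cdot z].
\]
Up to the factor $e_i/h$, the delegate's term equals $\varphi(z)-c\,p\cdot z$ at the point mass on $z$, and equals $-w$ at $\rho$. Therefore
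\begin{equation}\label{eq:opt}
\varphi(z)\le c\,p\cdot z-w\quad\text{for all } z\in B_i,\text{ with equality on the support of }\rho .
\end{equation}
Taking $z=0$ gives $w\le1$. Since $p\cdot L_i^*$ is $e_i/h$ times the sum of $w$ over the $h$ delegates of $i$, we get (b).

Next we bound $w$ from below. Let $a$ be the lowest ranked point in the support of $\rho$, and let $\tau$ be its probability, so that $\varphi(a)=\tau-1$. If $a$ were the corner, then $\rho$ would be the point mass on it, and $L_i^*\ge2e_i\bar g\one$ would be infeasible. Hence there is $a'\succ_ia$ with $a'\le2a+\eta\one$. We have $\varphi(a')\ge2\tau-1=2\varphi(a)+1$. Applying \eqref{eq:opt} at $a$ and at $a'$, and using $|p|\le1$,
\[
2(c\,p\cdot a-w)+1\;\le\; c\,p\cdot a'-w\;\le\;2c\,p\cdot a+c\eta-w .
\]
Thus $w\ge1-c\eta$. Finally, for every $z\in B_i$,
\[
1-2\rho\{z':z'\succeq_iz\}\le\varphi(z)\le c\,p\cdot z-1+c\eta ,
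\]
which is (c).
\end{proof}

Part (c) says that a delegate does essentially as well as a buyer whose budget is uniform on $[0,2/(h\kappa)]$. We use it in the following form. Say that the plan \emph{holds $\lambda$ copies of level $z$} for agent $i$ if $L_i^*\ge\lambda e_i\bar z$, where $\bar z$ is some convex combination of points $z'\succeq_iz$.

\begin{corollary}\label{cor:copies}
Let $z\in B_i$.
\begin{enumerate}
\item[(a)] Let $K=\{2,14\}$ and $\eta=1/2000$. If $p\cdot z\le0.24$, the plan holds one copy of level $z$ for $i$. If $p\cdot z\le0.034$, it holds nine copies.
\item[(b)] Let $K=\{2\}$. If $p\cdot z+\eta\le1/2$, the plan holds one copy of level $z$ for $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\lambda=\sum_\kappa\kappa\,\nu^*_{i\kappa}\{z':z'\succeq_iz\}$. If $\lambda>0$, then keeping only these points in the sum that defines $L_i^*$ shows that the plan holds $\lambda$ copies of level $z$. Put $s=p\cdot z+\eta$ and apply Lemma \ref{lem:prices}(c).

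In case (a), the first delegate alone gives $\lambda\ge2(1-2s)$, which is at least 1 for $s\le1/4$. The two together give $\lambda\ge16-200s$, which is at least 9 for $s\le0.035$. In case (b), $\lambda\ge2(1-s)\ge1$.
\end{proof}

\subsection{Setting Resources Aside}

We now measure the cost of a vector $r\in\R^m_+$ in votes. Imagine that some agents abstain from the vote, and that each abstaining agent $k$ takes the bundle $e_kr$. Abstention may be fractional, and $\sigma_k$ denotes its extent.

\begin{definition}\label{def:aside}
Let $\sigma\in[0,1]^n$ be nonzero and let $\nu$ be a plan. The pair $(\sigma,\nu)$ \emph{sets aside} $r$ if
\begin{align}
&\sum_k\big(\sigma_ke_k\,r+(1-\sigma_k)L_k(\nu)\big)\le\one,\quad\text{and}\label{eq:fit}\\
&\sum_k(1-\sigma_k)V_k(\mu,\nu)\le\sum_k\sigma_ke_k\quad\text{for every feasible plan }\mu .\label{eq:vote}
\end{align}
\end{definition}

The basic case is $\sigma=\delta^i$, the indicator vector of agent $i$. The plan $\nu$ must then leave $e_ir$ unused, and must not lose the vote of the other agents by more than $e_i$, even against a plan that uses everything.

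If $\sigma_i=1$, then these conditions \emph{do not depend on the ballot of agent $i$}. Indeed, her part of $\nu$ does not appear in them. Her part of $\mu$ matters only for the feasibility of $\mu$, and replacing it by point masses on $0$ preserves feasibility. The next lemma shows that the test nevertheless tracks the prices $p$, which depend on all the ballots.

\begin{lemma}\label{lem:aside}
\begin{enumerate}
\item[(a)] If some pair sets aside $r$, then $p\cdot r\le2$.
\item[(b)] If $e_ir\le L_i^*$, then $(\delta^i,\nu^*)$ sets aside $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s=\sum_k\sigma_ke_k>0$. By antisymmetry and Lemma \ref{lem:prices}(a), $V_k(\nu^*,\nu)\ge p\cdot L_k^*-p\cdot L_k(\nu)$. Taking $\mu=\nu^*$ in \eqref{eq:vote} gives
\[
s\ge\sum_k(1-\sigma_k)\,p\cdot L_k^*-\sum_k(1-\sigma_k)\,p\cdot L_k(\nu).
\]
The first sum is at least $|p|-s$, by Lemma \ref{lem:prices}(b). The second is at most $|p|-s\,p\cdot r$, by \eqref{eq:fit}. Hence $s\ge s\,p\cdot r-s$.

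(b) Condition \eqref{eq:fit} holds because $\nu^*$ is feasible. For a feasible $\mu$, parts (a) and (b) of Lemma \ref{lem:prices} give
\[
\sum_{k\ne i}V_k(\mu,\nu^*)\le\sum_{k\ne i}p\cdot L_k(\mu)-\sum_{k\ne i}p\cdot L_k^*\le|p|-\sum_{k\ne i}p\cdot L_k^*=p\cdot L_i^*\le e_i .\qedhere
\]
\end{proof}

\section{Computing a Strategyproof Fair Allocation}

In this section utilities are perfectly complementary, $K=\{2,14\}$ and $\eta=1/2000$. The two delegates play different roles. The one with $\kappa=14$ stocks enough copies of a cheap bundle for it to pass the test. The one with $\kappa=2$ reaches more expensive bundles, and so makes room for whatever passes the test.

\subsection{From Utilities to Paths}

The mechanism accesses $u_i$ only by comparing pairs of bundles. Start at the corner of the grid. Repeatedly lower one positive coordinate by one grid step, choosing the coordinate that leaves $u_i(e_iz)$ highest, with ties broken by index. Stop at $0$. The $mT+1$ points visited, ordered by $\le$, form the \emph{path} of agent $i$. A path is a ballot, and we take it as $B_i$.

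\begin{lemma}\label{lem:path}
For every $z\in\Gamma$ there is $c\in B_i$ with $c\le z$ and $u_i(e_ic)=u_i(e_iz)$.
\end{lemma}

\begin{proof}
Let $U=\{a\in\Gamma:u_i(e_ia)\ge u_i(e_iz)\}$. By perfect complementarity $U$ is closed under $\wedge$, so it has a least element $c$, and $U=\{a\in\Gamma:a\ge c\}$. We have $c\le z$, and so the two utilities are equal.

The walk starts in $U$. At any point of $U$ other than $c$, some step stays in $U$, and therefore the best step stays in $U$. Hence the walk visits $c$.
\end{proof}

On a path, $z'\succeq_iz$ means $z'\ge z$. So if the plan holds $\lambda$ copies of level $z$ for $i$, then $L_i^*\ge\lambda e_iz$.

\subsection{The Mechanism}

For $z\in\Gamma$, let $\pi_k(z)$ be the largest point of $B_k$ that is at most $z$.

\begin{definition}
A \emph{witness} for agent $i$ and $z\in\Gamma$ is a pair $(\sigma,\nu)$ with $\sigma_i=1$ that sets aside $9z$ and satisfies
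\begin{equation}\label{eq:floor}
L_k(\nu)\ge9e_k\,\pi_k(z)\qquad\text{for every } k \text{ with } \sigma_k<1 .
\end{equation}
The \emph{menu} $M_i$ is the set of grid points that have a witness for $i$.
\end{definition}

Condition \eqref{eq:floor}, and the abstention of agents other than $i$, are needed only for envy-freeness.

\begin{center}
\fbox{\parbox{0.88\textwidth}{\textbf{The Voting Pivot Mechanism.} Compute the path $B_i$ of every agent. For each $i$, find the largest point $z^i$ of $B_i\cap M_i$, and allocate $x^i=e_iz^i$.}}
\end{center}

The mechanism never computes a popular plan. The plan $\nu^*$ and the prices $p$ of the reported paths appear only in the analysis.

\begin{lemma}\label{lem:menu}
\begin{enumerate}
\item[(a)] $M_i$ does not depend on the report of agent $i$.
\item[(b)] A witness for $i$ and $z$ is also a witness for $i$ and every grid point $z'\le z$.
\item[(c)] If $z\in B_i$ and $p\cdot z\le0.034$, then $z\in M_i$. In particular $0\in M_i$, so $z^i$ exists.
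\item[(d)] $u_i(x^i)\ge u_i(e_iz)$ for every $z\in M_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This was noted after Definition \ref{def:aside} for conditions \eqref{eq:fit} and \eqref{eq:vote}. Condition \eqref{eq:floor} does not involve $i$.

(b) Lowering $z$ relaxes \eqref{eq:fit} and \eqref{eq:floor}, and does not affect \eqref{eq:vote}.

(c) For every $k$, the point $\pi_k(z)$ lies on $B_k$ and costs at most $0.034$. By Corollary \ref{cor:copies}(a), $L_k^*\ge9e_k\pi_k(z)$. This is \eqref{eq:floor} for $\nu^*$. For $k=i$ it reads $9e_iz\le L_i^*$, so $(\delta^i,\nu^*)$ sets aside $9z$ by Lemma \ref{lem:aside}(b).

(d) Take $c$ from Lemma \ref{lem:path}. By (b) we have $c\in B_i\cap M_i$, so $c\le z^i$.
\end{proof}

\begin{lemma}\label{lem:market}
The bundles $x^i$ form an allocation, and it is a $30$-approximate equilibrium.
\end{lemma}

\begin{proof}
Some pair sets aside $9z^i$, so $p\cdot z^i\le2/9<0.24$ by Lemma \ref{lem:aside}(a). Corollary \ref{cor:copies}(a) then gives $x^i\le L_i^*$. Since $\nu^*$ is feasible, $\sum_ix^i\le\one$. Also $p\cdot x^i\le e_i$ and $|p|\le1$.

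Let $y\le\one$ satisfy $p\cdot y\le e_i/30$. Then $y/e_i\le\bar g\one$, and we may put $z=\lceil y/e_i\rceil$. By \eqref{eq:round},
\[
p\cdot z\le(1+\eta)/30+\eta<0.034 .
\]
The point $c\le z$ of Lemma \ref{lem:path} is in $M_i$, by Lemma \ref{lem:menu}(c). Hence $u_i(x^i)\ge u_i(e_ic)=u_i(e_iz)\ge u_i(y)$.
\end{proof}

\begin{lemma}\label{lem:envy}
The mechanism is envy-free.
\end{lemma}

\begin{proof}
Fix $i$ and $k$. By Lemma \ref{lem:path}, there is $c\in B_i$ with $c\le z^k$ and $u_i(e_ic)=u_i(e_iz^k)$. Since $e_iz^k=(e_i/e_k)x^k$, it suffices to show that $c\in M_i$.

By Lemma \ref{lem:menu}(b), there is a witness $(\sigma,\nu)$ for $k$ and $c$. If $\sigma_i=1$ we are done. Otherwise, raise $\sigma_i$ to 1. Since $\pi_i(c)=c$, condition \eqref{eq:floor} gave $L_i(\nu)\ge9e_ic$, so the left side of \eqref{eq:fit} does not grow. The left side of \eqref{eq:vote} loses a term that was at least $-(1-\sigma_i)e_i$, while its right side grows by exactly $(1-\sigma_i)e_i$. Condition \eqref{eq:floor} still holds. We thus have a witness for $i$ and $c$.
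\end{proof}

\begin{lemma}\label{lem:lp}
Given the paths, membership in $M_i$ can be decided by a linear program of polynomial size.
\end{lemma}

\begin{proof}
Use the variables $\sigma_k$, with $\sigma_i=1$, and $\rho_{k\kappa}(a)=(1-\sigma_k)\nu_{k\kappa}(a)\ge0$ for $a\in B_k$, subject to $\sum_a\rho_{k\kappa}(a)=1-\sigma_k$. Condition \eqref{eq:fit} is linear in these variables. So is \eqref{eq:floor}, once it is multiplied by $1-\sigma_k$.

The left side of \eqref{eq:vote} equals $\sum_{k,\kappa,a}\mu_{k\kappa}(a)f_{k\kappa}(a)$, where
\[
f_{k\kappa}(a)=\frac{e_k}{2}\Big(\sum_{a'\prec_ka}\rho_{k\kappa}(a')-\sum_{a'\succ_ka}\rho_{k\kappa}(a')\Big).
\]
By duality, \eqref{eq:vote} holds if and only if there are $q\in\R^m_+$ and real numbers $\beta_{k\kappa}$ such that
\[
\beta_{k\kappa}\ge f_{k\kappa}(a)-\kappa e_k\,q\cdot a\quad\text{for all } k,\kappa,a,\qquad |q|+\sum_{k,\kappa}\beta_{k\kappa}\le\sum_k\sigma_ke_k .
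\]
These constraints are linear too. Each path has $mT+1$ points, where $T=O(\log(2/\min_ke_k))$, and each grid value is a rational number with $O(T)$ bits.
\end{proof}

\subsection{The Bottom Line}

\begin{theorem}\label{thm:main}
For all perfectly complementary utilities and all entitlements, the Voting Pivot Mechanism is strategyproof and envy-free. Its outcome is a $30$-approximate equilibrium, and hence lies in the $30$-core. For rational entitlements it uses polynomially many comparisons and runs in time polynomial in $n$, $m$ and their encoding length.
\end{theorem}

\begin{proof}
Whatever agent $i$ reports, she receives $e_iz$ for some $z$ in the same set $M_i$, by Lemma \ref{lem:menu}(a). By Lemma \ref{lem:menu}(d), the truth gives her a best such bundle. The remaining claims are Lemmas \ref{lem:market}, \ref{lem:envy} and \ref{lem:lp}, together with Proposition \ref{prop:core}.
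\end{proof}

The linear programs are solved exactly, so strategyproofness is not subject to any numerical error. We can also guarantee each agent almost her full entitlement of every good.

\begin{corollary}
For every $0<\varepsilon<1$ there is a strategyproof, envy-free, polynomial-time mechanism for perfectly complementary utilities whose outcome is a $(30/\varepsilon)$-approximate equilibrium with $u_i(x^i)\ge u_i((1-\varepsilon)e_i\one)$ for all $i$.
\end{corollary}

\begin{proof}
Run the mechanism on an $\varepsilon$ fraction of every good. Extend the grid until $\bar g\ge1/(\varepsilon\min_ke_k)$, so that the proof of Lemma \ref{lem:market} still covers every bundle within the original supply. Give each agent the better of the resulting bundle and $(1-\varepsilon)e_i\one$. This is feasible. Each of the two rules is strategyproof and envy-free, and taking the better bundle preserves both properties.
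\end{proof}

\section{Beyond Perfect Complements}

We now let utilities be non-decreasing and quasi-concave, so that an agent may accept different bundles for the same job. We make no claims about running time in this section.

The ballot of agent $i$ is now the whole grid, ranked by $u_i(e_iz)$. Ties are broken in favor of the larger coordinate sum, and then by a fixed order. This is a ballot, since raising a coordinate by one step raises the rank. By quasi-concavity,
\begin{equation}\label{eq:qc}
u_i(e_i\bar z)\ge u_i(e_iz)\quad\text{for every convex combination $\bar z$ of points } z'\succeq_iz .
\end{equation}

\subsection{Bounded Gains from Lying}

Chen, Deng and Zhang \cite{CDZ} showed that a buyer in a Leontief market can at most double her utility by lying. Popular plans give a bound of this kind, measured in resources, for all convex preferences.

\begin{theorem}\label{thm:ratio}
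For every $\varepsilon>0$ there is a deterministic mechanism for non-decreasing quasi-concave utilities whose outcome is a $(2+\varepsilon)$-approximate equilibrium, and in which every bundle $x'$ that agent $i$ can obtain by misreporting satisfies $u_i\big(x'/(4+2\varepsilon)\big)\le u_i(x^i)$.
\end{theorem}

\begin{proof}
Let $K=\{2\}$, and choose $\eta$ with $(1+\eta)/(2+\varepsilon)+2\eta\le1/2$. Select a popular plan by any fixed rule, and allocate $x^i=L_i^*$. If $y\le\one$ and $p\cdot y\le e_i/(2+\varepsilon)$, then $z=\lceil y/e_i\rceil$ satisfies $p\cdot z+\eta\le1/2$. Corollary \ref{cor:copies}(b) and \eqref{eq:qc} give $u_i(x^i)\ge u_i(y)$. With Lemma \ref{lem:prices}(b), this proves the first claim.

Let $\nu'$ be the plan selected when $i$ misreports, so that $x'=L_i(\nu')$. The report does not change the set of feasible plans. Since $\nu'$ is popular and the vote of $i$ is at least $-e_i$, we have $\sum_{k\ne i}V_k(\mu,\nu')\le e_i$ for every feasible $\mu$. Hence $(\delta^i,\nu')$ sets aside $x'/e_i$. By Lemma \ref{lem:aside}(a), $p\cdot x'\le2e_i$ at the truthful prices. Now apply the first claim to $y=x'/(4+2\varepsilon)$.
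\end{proof}

\subsection{Promising a Level of Service}

A scheduler may commit to running a job at a certain level, while keeping the freedom to choose among the configurations that the user declared adequate for that level. Formally, a \emph{promise} to agent $i$ is a set $\{y:\hat u_i(y)\ge t\}$, where $\hat u_i$ is her report. She values it at the infimum of her true utility over the set, which is all that she can rely on.

\begin{theorem}\label{thm:promise}
For non-decreasing, quasi-concave, upper semicontinuous utilities there is a deterministic mechanism whose promises can always be kept simultaneously, and in which no agent obtains a more valuable promise by misreporting. Moreover, there are prices $p$ with $|p|\le1$ such that the promise to each agent $i$ is worth at least $u_i(y)$ for every $y\le\one$ with $p\cdot y\le e_i/30$.
\end{theorem}

\begin{proof}
Let $K=\{2,14\}$ and $\eta=1/2000$. Let $M_i$ be the set of all $z\in\R^m_+$ such that some pair $(\delta^i,\nu)$ sets aside $9z$. This set does not depend on the report of $i$. It is compact, it lies in $[0,\bar g]^m$, and it contains $0$ by Lemma \ref{lem:aside}(b). Promise agent $i$ the level $t_i=\max_{z\in M_i}u_i(e_iz)$, computed from her report.

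A truthful promise is worth $t_i$. Any promise that she obtains by misreporting contains a point of $e_iM_i$, and so is worth at most $t_i$.

Let $z$ attain the maximum. By Lemma \ref{lem:aside}(a) and \eqref{eq:round}, $p\cdot\lceil z\rceil\le2(1+\eta)/9+\eta<0.24$. Corollary \ref{cor:copies}(a) and \eqref{eq:qc} give $u_i(L_i^*)\ge t_i$. Thus the allocation $(L_i^*)_i$ keeps all the promises.

Finally, if $y\le\one$ and $p\cdot y\le e_i/30$, then $p\cdot\lceil y/e_i\rceil<0.034$. Hence $L_i^*\ge9e_i\bar z$ for some $\bar z$ with $u_i(e_i\bar z)\ge u_i(y)$. By Lemma \ref{lem:aside}(b) we have $\bar z\in M_i$, so $t_i\ge u_i(y)$.
\end{proof}

\subsection{Exact Strategyproofness at a Logarithmic Cost}

If the mechanism must name the bundles and be exactly strategyproof, we can prove only a logarithmic bound for general preferences. It is a direct adaptation of the exponential posted prices of Bartal, Gonen and Nisan \cite{BGN}. It treats agents in a fixed order, and gives no guarantee against envy.

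\begin{proposition}\label{prop:log}
For non-decreasing upper semicontinuous utilities there is a strategyproof mechanism whose outcome is in the $2\log_2(m+1)$-core.
\end{proposition}

\begin{proof}
Let $\Lambda=\log_2(m+1)$ and $F(t)=(2^{\Lambda t}-1)/m$. When the earlier agents have taken $\ell$ in total, agent $i$ takes her best bundle $x$ with $\sum_j\big(F(\ell_j+x_j)-F(\ell_j)\big)\le e_i$. This is strategyproof. The final totals satisfy $\sum_jF(\ell_j)\le1=F(1)$, so the outcome is feasible.

Put $q_j=2^{\Lambda\ell_j}/m$ for the final totals, so that $|q|\le2$. Since $2^t-1\le t$ on $[0,1]$, a bundle $y\le\one/\Lambda$ would have cost any agent at most $\Lambda\,q\cdot y$. If a set $S$ could make all its members strictly better off with $(e(S)/2\Lambda)\one$, each member's new bundle would have been unaffordable. Summing over $S$ gives $e(S)<\Lambda|q|\,e(S)/(2\Lambda)\le e(S)$, a contradiction.
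\end{proof}

\section{Discussion}

For perfectly complementary utilities, the question about incentives raised in \cite{GN} has a two-part answer. Bottleneck Based Fairness is incompatible with strategyproofness. The market equilibrium from which it was derived can nevertheless be approximated within an absolute constant by a strategyproof and envy-free mechanism. We have not optimized the constant $30$, and we do not know its best value.

Two questions seem more important. First, Proposition \ref{prop:po} uses discontinuous utilities. On the generalized Leontief domain of \cite{LX}, where efficiency and strategyproofness are compatible, can a constant approximation be added to all the properties of DRF?

Second, a constant is now known for homogeneous utilities, by \cite{CGG}, and for utilities without substitution, by Theorem \ref{thm:main}. We have not obtained one for all convex preferences under exact strategyproofness in the usual sense. The proof of Theorem \ref{thm:promise} locates the difficulty. The utility levels offered by the menus are jointly feasible, but the bundles that achieve them together need not lie in the menus. It remains open whether the logarithm of Proposition \ref{prop:log} can be removed for convex preferences.

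\end{document}
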